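# Diameters of modular flip-graphs: the one-holed torus, higher genus, and a universal 3n bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the modular flip-graph of the one-holed torus with $n$ boundary vertices has diameter $5n/2+O(1)$. For one-holed surfaces of genus $g\ge2$, we prove that the growth rate lies between $11/4$ and $3-1/(24g-12)$. The previous bounds were $5/2$ and $4-1/(4g)$. We also show that every filling surface has growth rate at most $3$, and that infinitely many attain this value.

## 1. Introduction

A *filling surface* is a compact connected surface $\Sigma$ with a privileged boundary curve and a fixed finite set of other marked points, at least one on each other boundary curve. Placing $n$ labelled vertices on the privileged boundary gives $\Sigma_n$. The vertices of the *modular flip-graph* $\mathcal{MF}(\Sigma_n)$ are the triangulations of $\Sigma_n$, up to homeomorphisms fixing the privileged boundary pointwise. Its edges are flips, and $d$ denotes its distance. Other marked points or boundary curves are *labelled* if homeomorphisms may not permute them.

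Let $D_g(n)$ be the diameter of $\mathcal{MF}(\Sigma_n)$ when $\Sigma$ is the orientable surface of genus $g$ with one boundary curve and no other marked points.

### Previous results

For the disk, $D_0(n)=2n-10$ when $n>12$. This is due to Sleator, Tarjan and Thurston [6] for large $n$, and to Pournin [5] in general. Parlier and Pournin [4] proved

$$\lfloor 5n/2\rfloor-2\le D_1(n)\le \tfrac{23}{8}n+O(1),$$

$$\lfloor 5n/2\rfloor-2\le D_g(n)\le\Bigl(4-\frac1{4g}\Bigr)n+O_g(1)\qquad(g\ge2).$$

In [3] they proved the upper bound $4n+O_\Sigma(1)$ for all orientable filling surfaces. They also showed that the growth rate is $5/2$ for the annulus and $3$ for the disk with two labelled holes. Panda, Parlier and Pournin [2] extended the general bounds to non-orientable surfaces and refined the additive constants. To my knowledge, the growth rates in these bounds have not been improved.

### New results

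**Theorem 1.** $D_1(n)=\frac52n+O(1)$.

**Theorem 2.** For every $g\ge2$,

$$\frac{11}{4}n-O(\sqrt n)\ \le\ D_g(n)\ \le\ \Bigl(3-\frac1{24g-12}\Bigr)n+O_g(1).$$

**Theorem 3.** For every filling surface $\Sigma$, orientable or not,

$$\operatorname{diam}\mathcal{MF}(\Sigma_n)\le 3n+O_\Sigma(1).$$

If $\Sigma$ is orientable, has no interior marked points, and has at least two labelled non-privileged boundary curves, then the diameter is at least $3n-O(\sqrt n)$.

The lower bound in Theorem 1 is that of [4]. All the other inequalities are proved below. Theorem 3 disproves the conjecture that only finitely many topological types share a growth rate [3, Conjecture 6.4 in the arXiv version]. The exact rate for one-holed surfaces of genus $g\ge2$ remains open.

Several ingredients come from earlier work. Fan triangulations and their "hands" are used in [4]. Zigzags and induction by contraction are used in [3, 4, 5]. Viewing flips as tetrahedra, and bounding flip distance by chains, goes back to [6]; see also [1].

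## 2. Tools and the universal upper bound

In Sections 2–4, $O(1)$ depends only on $\Sigma$. A triangulation has $n+O(1)$ triangles. We write $[x,y]$ for the clockwise interval of the privileged boundary from $x$ to $y$, and $|[x,y]|$ for its number of edges. An arc *spans* an interval if it is homotopic to it relative to its endpoints.

We use three standard facts.

* **(F1)** Modular flip-graphs are finite and connected [2, 3]. Hence two triangulations that agree outside a union of $O(1)$ triangles are at distance $O(1)$.
* **(F2)** Contracting a boundary edge, which destroys the triangle on it, does not increase distances [4, Theorem 2.1 in the arXiv version]. In particular, the diameter is nondecreasing in $n$.
* **(F3)** Fix a nonempty set of vertices of a triangulated polygon. One can make every triangle contain one of them, using one flip for each triangle that contains none. Indeed, flip an arc between a triangle that contains none and a triangle that contains one.

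### Ladders

Consider a polygon with vertices $x_1,\dots,x_k,a_m,\dots,a_0$ in cyclic order, where $m=O(1)$. Given $1\le s_1\le\dots\le s_m\le k$, put $f(i)=\#\{j:s_j\le i\}$. The corresponding *ladder* consists of the triangles $x_ix_{i+1}a_{f(i)}$ and the *hands* $a_{j-1}a_jx_{s_j}$.

**Lemma 2.1.** Ladders with functions $f,f'$ are at distance at most $\#\{i:f(i)\ne f'(i)\}+O(1)$.

*Proof.* By passing through $\max(f,f')$, we may assume $f\le f'$. Divide $x_1,\dots,x_k$ into $O(1)$ intervals on whose edges $(f,f')$ is constant. Replace $f$ by $f'$ on these intervals from right to left, so that all intermediate functions are nondecreasing.

Changing the value from $j$ to $j'>j$ between $x_u$ and $x_v$ only affects the polygon $x_u\dots x_va_{j'}\dots a_j$. There the new ladder is within $O(1)$ flips of the fan at $a_{j'}$. By (F3), the change costs at most $v-u+O(1)$ flips. ∎

### Sweeps

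Let $av$ be an edge of the privileged boundary, and suppose that there is no loop at $v$. The $k$ triangles at $v$ form a polygon, possibly with identifications on its boundary. With $k-1$ flips, turn this polygon into the fan at the end $a$ of that edge. This creates an ear at $v$, that is, a triangle containing both boundary edges at $v$. Set the ear aside. What remains is the triangulation obtained by contracting $av$. We say that $v$ is *absorbed* into $a$.

A *sweep* is a sequence of absorptions into $O(1)$ vertices, called *roots*, which are never absorbed themselves. New loops appear only at roots. We follow the original triangles through the contractions. A triangle is destroyed as soon as one of its sides spans an interval whose edges have all been contracted. Call it *late* if all three of its corners are absorbed and it is destroyed exactly at the third of these absorptions.

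**Lemma 2.2.** A sweep uses at most $N+L+O(1)$ flips, where $N$ is the number of triangles with an absorbed corner and $L$ is the number of late triangles.

*Proof.* Charge the $k-1$ flips of an absorption to the $k-1$ triangles at $v$ that survive it. A triangle that is eventually destroyed is charged twice if it is late, and at most once otherwise.

A triangle that survives the whole sweep is charged once per absorbed corner. If it is charged more than once, it ends up with a side having both endpoints at roots. A triangulation has only $O(1)$ such arcs. ∎

**Lemma 2.3.** Number the vertices clockwise from a root. Consider two sweeps of $T$ with the same roots. Suppose the first absorbs vertices in increasing order, each into the preceding root, and the second absorbs vertices in decreasing order, each into the following root. Then no triangle is late for both.

*Proof.* Suppose a triangle with corners $x<y<z$ is late for both. In the first sweep it is destroyed at $z$, so one of its sides spans $[x,z]$ or $[y,z]$, and that interval contains no root. In either case the side $yz$ spans $[y,z]$. The second sweep therefore destroys the triangle no later than at $y$, a contradiction. ∎

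### Proof of the upper bound in Theorem 3

In any triangulation, only $O(1)$ vertices of the privileged boundary carry loops. To see this, choose one loop at each such vertex. These are disjoint simple closed curves, none bounding an unmarked disk, so they lie in $O(1)$ isotopy classes. No three are isotopic, since the middle one could not touch the boundary.

Given $T$ and $T'$, choose $O(1)$ roots, at least three, including every privileged vertex that carries a loop in either triangulation. Absorb all the other privileged vertices by one of the two sweeps of Lemma 2.3. If the same sweep is applied to $T$ and $T'$, the ears set aside are the same, and only $O(1)$ triangles remain. By (F1), this gives a path from $T$ to $T'$.

By Lemmas 2.2 and 2.3, the two sweeps of $T$ together cost at most $3n+O(1)$ flips, and the same holds for $T'$. The two paths therefore have total length at most $6n+O(1)$. ∎

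## 3. The upper bound in genus g

Let $\Sigma$ be one-holed and orientable, of genus $g\ge1$. Call an arc *essential* if it spans no interval, and call a triangle *central* if all its sides are essential. The central triangles are the trivalent vertices that remain after pruning all hanging trees from the dual graph. That graph has first Betti number $2g$, so there are $4g-2$ central triangles. Their $12g-6$ corners are the *nodes* of the triangulation.

When bounding $d(T,T')$, we may assume that **all the nodes of $T$ and $T'$ lie at distinct, non-adjacent vertices**. Indeed, a vertex can be split in two by opening any arc or boundary edge at it into a triangle, with independent choices in $T$ and $T'$. This creates no central triangle, and $O(1)$ splittings separate all the nodes. By (F2), the distance does not decrease.

The nodes of $T$ now divide the boundary into intervals, called *banks*. The complement of the central triangles consists of *strips*. Each strip is a polygon bounded by two disjoint banks and two essential arcs. In particular, $T$ has no loops. A triangle in a strip is of one of two kinds:

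* a *hanging* triangle has its three corners on one bank;
* a *crossing* triangle has a *base* spanning a subinterval of one bank, and a *tip* on the other bank.

The intervals spanned by the bases have disjoint interiors.

### Proof of the upper bound in Theorem 2

Among the $24g-12$ nodes of $T$ and $T'$, choose three consecutive ones $w,a,u$ such that

$$\lambda:=|[w,u]|\ge \frac{2n}{24g-12}.$$

We use two sweeps with the single root $a$. The first absorbs $(a,w]$ clockwise. The second absorbs $[u,a)$ counterclockwise.

**Counting late triangles.** Exactly $\lambda-2$ triangles of $T$ have a side spanning a subinterval of $(w,u)$, namely those destroyed by contracting the edges inside $(w,u)$. None of these is late for the first sweep. Otherwise that side would span a subinterval of $(a,u)$, and the opposite corner would be absorbed before this subinterval is fully contracted. All three corners would then lie in $(a,u)$, so the triangle would be hanging and would be destroyed at its second corner. The same argument applies to the second sweep.

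By Lemma 2.3, the two sweeps of $T$ thus have at most $n-\lambda+O(1)$ late triangles in total. The same holds for $T'$.

**Completing the paths.** After the first sweep, the remaining vertices are $a$ and the vertices $x_1,\dots,x_k$ of $(w,a)$. The strip with $[w,a]$ in one of its banks has become a polygon $x_1\dots x_ka_2a_1a_0$. Here the $a_j$ are copies of $a$, and $a_1$ comes from the opposite bank.

Every triangle without a corner at $a$ lies in this polygon and has had no corner absorbed. By (F3), one flip for each such triangle, and at most one more, turn the polygon into a ladder. Including the sweep, we have spent at most $n+L+O(1)$ flips on $T$, where $L$ is the number of late triangles. Do the same for $T'$.

The position of this polygon in the surface is determined by the essential arc from $a_1$ to the interval $x_1\dots x_k$, viewed as a single point. Up to homeomorphism, such an arc is either the unique nonseparating one, or is separating and determined by the genus on its left. Any two of these types have representatives with disjoint interiors.

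After applying a homeomorphism, the polygons for $T$ and $T'$ therefore lie in one polygon whose vertices are $x_1,\dots,x_k$ and at most four copies of $a$. By (F1), $O(1)$ flips make the two triangulations ladders in this polygon and equal outside it. Lemma 2.1 then joins them with at most $|[w,a]|+O(1)$ flips.

The second sweep is treated in the same way, and its last step costs at most $|[a,u]|+O(1)$. Adding the lengths of the two paths gives

$$2d(T,T')\le4n+2(n-\lambda)+\lambda+O(1)=6n-\lambda+O(1).\qquad∎$$

## 4. The torus

Let $g=1$, and keep the assumption on nodes from Section 3. The pruned dual graph is a subdivided theta graph, since the only alternative, a dumbbell, gives a planar surface.

Write the nodes of $T$ clockwise as $p_1,\dots,p_6$, with indices modulo $6$. The central triangles are $p_1p_3p_5$ and $p_2p_4p_6$. The bank $[p_i,p_{i+1}]$ is opposite the bank $[p_{i+3},p_{i+4}]$.

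A *cut* of $T$ is a set of four consecutive nodes, or one of the sets $\{p_1,p_3,p_5\}$ and $\{p_2,p_4,p_6\}$. Every cut is the set of endpoints of two essential arcs from different strips: take $p_ip_{i+2}$ together with either $p_{i+1}p_{i+3}$ or $p_{i+2}p_{i+4}$. Two such arcs cut $\Sigma$ into a polygon. We will use the following immediate observation.

> **(∗)** Any four nodes that include three consecutive ones contain a cut. No cut is contained in three consecutive nodes.

### Standard triangulations

Fix a vertex $a$, and list the others clockwise as $x_1,\dots,x_{n-1}$. Take a ladder with $m=4$. Glue $a_0a_1$ to $a_2a_3$, and $a_1a_2$ to $a_3a_4$, orientably. The result is a triangulation of $\Sigma_n$.

For a set $S$ of between one and four vertices other than $a$, let $F_a(S)$ denote such a triangulation in which $\{x_{s_1},\dots,x_{s_4}\}=S$.

**Lemma 4.1.**

1. Different choices of $F_a(S)$ are at distance $O(1)$.
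2. Suppose that intervals $K_1,\dots,K_r$ avoid $a$ and cover $S\cup S'$, and that each meets both $S$ and $S'$. Then $d(F_a(S),F_a(S'))\le\sum|K_i|+O(1)$.
3. If $S$ is a cut of $T$ and $a\notin S$, then $d(T,F_a(S))\le n+O(1)$.

*Proof.* (1) It suffices to compare the hand positions $(u,u,v,w)$, $(u,v,v,w)$ and $(u,v,w,w)$, where $u\le v\le w$. Let $\ell_j=a_{j-1}x_{s_j}$ and $r_j=x_{s_j}a_j$. The hands glue into two quadrilaterals with boundaries $\ell_1r_1\ell_3r_3$ and $\ell_2r_2\ell_4r_4$.

In the three cases, these quadrilaterals are glued along $r_1=\ell_2$, $r_2=\ell_3$ and $r_3=\ell_4$, respectively. Index the six remaining sides by the positions $u,v,w$. In each case we get a hexagon with cyclic boundary $\ell_ur_u\ell_wr_w\ell_vr_v$, whose sides are glued in the same way. So the three triangulations differ only inside a hexagon.

(2) Merge intersecting intervals, so that the $K_i$ are disjoint. Replace $S\cap K_i$ by $S'\cap K_i$ one interval at a time, starting with the intervals where this does not increase the cardinality. Every intermediate set then has at most four elements.

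For the step involving $K_i$, use (1) to put exactly one hand at each point of the set outside $K_i$, and all other hands in $K_i$. The two ladder functions then agree outside $K_i$, and Lemma 2.1 applies.

(3) This is the construction in [4]. Cut along the two arcs with endpoint set $S$, turn the resulting polygon into the fan at $a$, and then flip those two arcs. The result is a ladder with four hands at the points of $S$, glued in pairs along two loops. The pairing is the one above, because the other orientable pairings give genus $0$. ∎

**Lemma 4.2.** Let $x\bar x$ be an essential arc of $T$ in the strip with banks $[p_6,p_1]\ni x$ and $[p_3,p_4]\ni\bar x$. For $a\in(x,p_1)$,

$$d\bigl(T,F_a(\{p_6,x\})\bigr)\le n+|[p_3,\bar x]|+|[p_4,p_6]|+O(1).$$

For $a\in(p_6,x)$,

$$d\bigl(T,F_a(\{x,p_1\})\bigr)\le n+|[\bar x,p_4]|+|[p_1,p_3]|+O(1).$$

For a given $\bar x$, the two right-hand sides add up to $2n+|[p_1,p_6]|+O(1)$.

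*Proof.* The two statements are mirror images, so we prove the first. Absorb $(x,a)$ into $a$ counterclockwise, and then absorb $(a,p_6)$ into $a$ clockwise.

No hanging triangle is late. A crossing triangle can be late only if its tip is absorbed before its base is fully contracted. This forces the base to lie in $[p_3,\bar x]$, $[p_4,p_5]$ or $[p_5,p_6]$. Note that bases in $[\bar x,p_4]$ have their tips in $[p_6,x]$, which is not absorbed. Hence there are at most $|[p_3,\bar x]|+|[p_4,p_6]|+O(1)$ late triangles.

After the sweep, the part of the strip between $[p_6,x]$ and $[\bar x,p_4]$ is a polygon with vertex set $[p_6,x]\cup\{a\}$. Turn it into the fan at $a$. By (F3), this costs one flip for each of its triangles not containing $a$, and those triangles have had no corner absorbed. By Lemma 2.2, the total number of flips is within the stated bound.

The triangulation now consists of the two fans of ears over $[x,a]$ and $[a,p_6]$, a fan of nonseparating arcs from $a$ to $[p_6,x]$, and four other triangles. The same is true of $F_a(\{p_6,x\})$. When $x=p_6$, the third fan contains no triangle and can be ignored. Any two nonseparating arcs from $a$ to $x$ are related by a homeomorphism fixing the boundary. We may therefore identify the fans in the two triangulations, and (F1) finishes the proof. ∎

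### Proof of Theorem 1

Colour the nodes $p_i$ of $T$ red and the nodes $q_i$ of $T'$ blue. In every case we find two paths from $T$ to $T'$ of total length at most $5n+O(1)$.

Call a family of disjoint intervals with endpoints at nodes *good* if it covers a red cut and a blue cut, and each interval meets both cuts. Since nodes are non-adjacent, some vertex $a$ lies outside the family. By Lemma 4.1, a good family of total length $\mu$ gives a path of length at most $2n+\mu+O(1)$. It is thus enough to find two good families with disjoint interiors.

A *run* is a maximal sequence of consecutive nodes of one colour.

**Case 1: every run has length at most 2.** Let $c_j\le2$ be the number of red nodes between $q_j$ and $q_{j+1}$. The triples

$$(c_1+c_2,\ c_3+c_4,\ c_5+c_6)\quad\text{and}\quad(c_2+c_3,\ c_4+c_5,\ c_6+c_1)$$

have positive entries with sum $6$. They cannot both contain a $4$: if, say, $c_1=c_2=2$, then $c_3,\dots,c_6\le1$. So one of them is $(2,2,2)$ or a permutation of $(1,2,3)$.

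The corresponding three-point blue cut then alternates with one of the two three-point red cuts. In the case $(1,2,3)$, take the red cut containing the node counted by the entry $1$. These six points divide the boundary into six intervals. The odd-numbered intervals form a good family, and so do the even-numbered ones.

**Case 2: some run has length 3, 4 or 5.** Call this run $R$, and say it is red. The two blue runs adjacent to $R$ are distinct, so one has length $j\le3$. After a reflection, it follows $R$ and consists of $q_1,\dots,q_j$.

Let $y$ be the first red node after $q_j$, and let $z$ be the third red node after $q_{j+3}$. At most two red nodes lie between $q_{j+3}$ and the start of $R$, so $z\in R$. Thus $z,q_1,y,q_{j+3}$ are in cyclic order. Consider the families

$$\{[z,q_1],\ [y,q_{j+3}]\}\quad\text{and}\quad\{[q_1,y],\ [q_{j+3},z]\}.$$

The first contains the blue nodes $q_1,q_{j+1},q_{j+2},q_{j+3}$, and all red nodes except two consecutive ones. The second contains all blue nodes except $q_{j+1},q_{j+2}$, and its red nodes are $y$ and three consecutive ones. Each interval contains both colours, so it contains at most three nodes of each colour. By (∗), both families are good.

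**Case 3: the cyclic order is $p_1,\dots,p_6,q_1,\dots,q_6$.** Put

$$P=[p_1,p_6],\qquad U=[p_6,q_1],\qquad Q=[q_1,q_6],\qquad V=[q_6,p_1].$$

Choose vertices $u$ and $v$ in the interiors of $U$ and $V$.

*(a) An essential arc of $T'$ has an endpoint $x\in P$.* (The case of an essential arc of $T$ ending in $Q$ is symmetric.) By Lemma 4.2,

$$d\bigl(T',F_u(\{q_6,x\})\bigr)+d\bigl(T',F_v(\{x,q_1\})\bigr)\le2n+|Q|+O(1).$$

After a reflection, $x\in[p_j,p_{j+1})$ with $j\le3$. By (∗), each of the families

$$\{[q_6,p_1],\ [x,p_{j+3}]\}\quad\text{and}\quad\{[p_1,x],\ [p_{j+3},q_1]\}$$

covers a red cut that meets both of its intervals. The first family avoids $u$, and the second avoids $v$. Lemma 4.1 gives

$$d\bigl(T,F_u(\{q_6,x\})\bigr)+d\bigl(T,F_v(\{x,q_1\})\bigr)\le2n+|V|+|P|+|U|+O(1).$$

The two bounds add up to $5n+O(1)$.

*(b) No essential arc of $T'$ ends in $P$, and no essential arc of $T$ ends in $Q$.* Then $T$ has a crossing triangle $x_1x_2\bar x$ with $x_1\in U$, $x_2\in V$ and $\bar x\in[p_3,p_4]$. Apply the first bound of Lemma 4.2 to $x_1\bar x$ with $a=v$, and the second to $x_2\bar x$ with $a=u$. We obtain sets $S_U\subset U$ and $S_V\subset V$ such that

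$$d(T,F_v(S_U))+d(T,F_u(S_V))\le2n+|P|+O(1).$$

In the same way, there are sets $S'_U\subset U$ and $S'_V\subset V$ such that

$$d(T',F_v(S'_U))+d(T',F_u(S'_V))\le2n+|Q|+O(1).$$

By Lemma 4.1(2), joining the corresponding standard triangulations costs at most $|U|+|V|+O(1)$ in total. The sum is again $5n+O(1)$.

Hence $D_1(n)\le5n/2+O(1)$. The matching lower bound is in [4]. ∎

## 5. Filling a thin cylinder

From now on, chains have coefficients in $\mathbb F_2$. An edge, triangle or tetrahedron of a chain is simply a set of two, three or four vertices. A map of vertex sets induces a chain map, which *kills* the simplices on which it is not injective.

When a torsion-free group acts freely on the vertices, we identify finite sums of orbits with invariant chains having finitely many orbits. We write $|\Gamma|$ for the number of orbits in $\Gamma$.

The *link* of an edge $e$ in a 3-chain $\Gamma$ is the graph of pairs $xy$ such that $e\cup\{x,y\}\in\Gamma$. Its vertices of odd degree are those $x$ for which $e\cup\{x\}\in\partial\Gamma$.

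For $i\ge0$, define the *layer* $\Lambda_i=\{(i,s):s\in\mathbb Z,\ s\equiv i \pmod 2\}$. Let $h(i,s)=(i,s+2)$. All 3-chains in this section are finite sums of $\langle h\rangle$-orbits.

**Lemma 5.1.** Let $X\ne Y$ be layers, with $x\in X$ and $y\in Y$. Suppose that the triangles of $\partial\Gamma$ meeting both $X$ and $Y$ are exactly the translates of $\{x,hx,y\}$ and $\{hx,y,hy\}$. Then some edge from $X$ to $Y$ lies in tetrahedra from at least three orbits of $\Gamma$.

*Proof.* Remove from $\Gamma$ all tetrahedra contained in $X\cup Y$, and call the result $\Gamma'$. Let $\zeta$ be the set of triangles of $\partial\Gamma'$ that meet both layers. These triangles all lie in $X\cup Y$.

Give each triangle $\{h^ax,h^bx,y'\}$ with $y'\in Y$ the value $a+b \bmod 2$, and give all other triangles the value $0$. Values are $h$-invariant, and they sum to $0$ over the faces of any tetrahedron in $X\cup Y$. So the values of the orbits in $\zeta$ sum to $1$.

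Suppose the conclusion fails. A tetrahedron of $\Gamma'$ contains at most one translate of a given $XY$-edge, so the link of that edge in $\Gamma'$ has at most two edges. Each link edge has a vertex outside $X\cup Y$, and such vertices have even degree. The link is therefore empty or a path $w,z,w'$, with $w,w'\in X\cup Y$ and $z\notin X\cup Y$.

It follows that the triangles of $\zeta$, joined along their $XY$-edges, form cycles or bi-infinite paths, and that $z$ is constant along each of these. Only finitely many tetrahedra contain a given vertex, so they are all finite cycles. The values around a cycle sum to $0$, and $\langle h\rangle$ permutes the cycles freely. So the values of the orbits in $\zeta$ sum to $0$, a contradiction. ∎

Let $Z$ consist of the translates of $\{(0,0),(0,2),(1,1)\}$ and all the triangles

$$\{(i,s),\ (i+1,s\pm1),\ (i+2,s)\}.$$

Call $\Gamma$ an *$m$-filling* if $\partial\Gamma$ and $Z$ agree on all triangles that meet $\Lambda_1\cup\dots\cup\Lambda_m$.

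**Lemma 5.2.** Every $m$-filling satisfies $|\Gamma|\ge\frac52(m-2)$.

*Proof.* We use induction on $m$, and may assume $m\ge3$.

A *$j$-reduction* is an equivariant map that fixes the layers $\Lambda_i$ with $i\ge j$ and sends the earlier layers into $\Lambda_j$. On $\Lambda_{j-1}$ we require it to be $(j-1,s)\mapsto(j,s+\eta)$ for some fixed $\eta=\pm1$. Apply such a map to $\Gamma$, discard the tetrahedra contained in $\Lambda_j$, and subtract $(j,j)$ from all coordinates. The result is an $(m-j)$-filling. So it suffices to find a reduction that loses three orbits with $j=1$, five with $j=2$, or eight with $j=3$.

Write $A,B,C,D$ for the first four layers, and $A_s=(0,s)$, $B_s=(1,s)$, and so on.

If $A_0B_1$ or $A_2B_1$ lies in tetrahedra from three orbits, contracting it is the required $1$-reduction. Assume otherwise.

The odd vertices of the link of $A_0B_1$ are $A_2$ and $C_0$. An orbit contributing to this link gives either one edge, or two disjoint edges inside $A\cup B$. One orbit gives a single edge at $C_0$. If the other gave two edges, there would be at least four odd vertices. So the link is a path of length at most two from $A_2$ to $C_0$. Similarly, the link of $A_2B_1$ is a path of length at most two from $A_0$ to $C_2$. In particular, exactly one tetrahedron

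$$\tau_1=A_0A_2B_1z$$

has the face $A_0A_2B_1$.

**Case 1: $z\in\{C_0,C_2\}$.** By symmetry, take $z=C_0$. The link of $A_2B_1$ shows that $A_2B_1C_0C_2\in\Gamma$. Remove its orbit and that of $\tau_1$. The boundary triangles meeting both $A$ and $C$ are now the translates of $A_0A_2C_0$ and $A_2C_0C_2$.

By Lemma 5.1, some $AC$-edge lies in three of the remaining orbits. A $2$-reduction contracting this edge loses these three and the two removed ones.

**Case 2: $z\notin\{C_0,C_2\}$.** The two links show that $\Gamma$ contains

$$\tau_2=A_0B_1C_0z\quad\text{and}\quad\tau_3=A_2B_1C_2z.$$

These lie in different orbits, because the sums of their second coordinates differ by $4$, while $h$ adds $8$. Each contains exactly one translate of $A_0C_0$, whereas $\tau_1$ contains none.

The link of $A_0C_0$ has odd vertices $B_1$ and $B_{-1}$. The orbits of $\tau_2,\tau_3$ contribute the edges $\{B_1,z\}$ and $\{B_{-1},h^{-1}z\}$. The rest of the link therefore has boundary $z+h^{-1}z\ne0$. So a fourth orbit contains a tetrahedron $\tau_4\supset A_0C_0$.

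The $2$-reduction sending $A_0$ and $B_1$ to $C_0$ kills all four orbits. We may assume that it kills no other.

The triangle $B_1C_0D_1\in\partial\Gamma$ is a face of some tetrahedron, which is killed and so belongs to one of the four orbits. It is not a translate of $\tau_1$, which has three vertices in $A\cup B$. It therefore contains a translate of $A_0C_0$, and so equals $A_0B_1C_0D_1$. From the link of $A_0B_1$ we get $z=D_1$. From the link of $A_0C_0$ we then get $\tau_4=A_0C_0D_{-1}D_1$.

Remove the four orbits, and call the result $\Gamma'$. Adding their boundaries to $Z$ shows that the triangles of $\partial\Gamma'$ meeting both $A$ and $D$ are the translates of $A_0A_2D_1$ and $A_2D_1D_3$. It also shows that $C_0D_{-1}D_1\in\partial\Gamma'$, and that no triangle of $\partial\Gamma'$ meets both $A$ and $C$.

By Lemma 5.1, some equivariant map $A\to D$ kills three orbits of $\Gamma'$. The boundary of the image still contains $C_0D_{-1}D_1$, so some surviving tetrahedron has this face. Sending $C_0$ to $D_1$ kills that tetrahedron too. Together with any equivariant map $B\to D$, this is a $3$-reduction that loses at least $4+3+1=8$ orbits. ∎

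## 6. The lower bounds

### Zigzags and windows

Let $\Sigma$ be orientable with no interior marked points. The group $G=\pi_1(\Sigma)$ acts freely on the vertices of the universal cover. A flip lifts to an orbit of quadrilaterals, which we regard as tetrahedra. The boundary of such a tetrahedron is the sum of the two old and the two new triangles.

Let $r\ge12$ be even, let $N=r^2$, and let $n\in\{N,2N\}$. Label the privileged vertices in the cyclic order

$$v_1,v_3,\dots,v_{n-1},v_n,\dots,v_4,v_2.$$

Put $Y_1=(v_1,\dots,v_N)$ and, if $n=2N$, put $Y_2=(v_{N+1},\dots,v_{2N})$. A *zigzag* on $Y_k$ is a polygon formed by triangles $v_iv_{i+1}v_{i+2}$, one for each three consecutive terms of $Y_k$. Its arcs $v_iv_{i+2}$ are boundary edges, and its arcs $v_iv_{i+1}$ are called *rungs*.

Suppose that $T$ and $T'$ both contain a zigzag on each $Y_k$, and that **all rungs of $T$ separate $\Sigma$**. These properties are preserved by homeomorphisms. Lifting a geodesic of the modular flip-graph, we may therefore fix an actual flip sequence

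$$T=U_0,U_1,\dots,U_\ell=T',\qquad \ell=d(T,T').$$

Divide each $Y_k$ into $r$ *windows* of $r$ consecutive terms. The vertices of a window form two boundary intervals, its *halves*. A *cell* is a lift of a half, or a single lift of a non-privileged vertex. The cells partition the vertices of the cover. A *$T$-lift* of a window is the pair of its cells lying in one lift of the zigzag of $T$. Define $T'$-lifts in the same way.

Two cells are adjacent at time $t$ if an edge of the lifted triangulation $\widetilde U_t$ joins them. A window is *$T$-linked at time $t$* if the two cells of a $T$-lift are at distance at most $2$ in this adjacency graph. Define *$T'$-linked* in the same way.

**Lemma 6.1.** Suppose that at some time four windows of $Y_i$ are $T$-linked and four windows of $Y_j$ are $T'$-linked, where possibly $i=j$. Then some $T$-rung of $Y_i$ and some $T'$-rung of $Y_j$ lie in different windows and have disjoint representatives.

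*Proof.* Collapse each half to a point. A rung of a linked window is homotopic to a path of at most two edges of $U_t$. Choose one such path for each of the given linked windows.

Consider the sixteen pairs $(W,W')$ formed by a given $T$-linked window and a given $T'$-linked window. At most four have $W=W'$. At most four have the middle vertex of the path for $W$ in $W'$, and at most four have the middle vertex of the path for $W'$ in $W$.

For any remaining pair, the two paths can meet only at a common middle vertex. After pushing them off the boundary, they cross at most once. But the $T$-rung separates $\Sigma$, and both ends of the $T'$-rung lie on one side of it. The intersection number is thus even, and so is zero. ∎

Call $Y_k$ *broken* if at some time at most five of its windows are $T$-linked and at most five are $T'$-linked.

A flip can unlink only windows containing an endpoint of the removed arc, so it unlinks at most two. All windows are $T$-linked at time $0$ and $T'$-linked at time $\ell$. Let $t_k$ be the first time at which at least four windows of $Y_k$ are $T'$-linked. If $Y_k$ is not broken, at least six of its windows are $T$-linked at every earlier time. Consequently:

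> **(∗∗)** If $Y_k$ is not broken, then at least four of its windows are $T$-linked at every time $t\le t_k$.

### A broken zigzag costs three flips per vertex

**Lemma 6.2.** If $Y_k$ is broken, the flips can be given weights in $\{0,\frac12,1\}$, with sum at least $(r-10)(3r-7)$, such that:

* a lift of a flip of weight $1$ has two vertices in one cell over $Y_k$, or has all four vertices over $Y_k$;
* a lift of a flip of weight $\frac12$ has two vertices in one $T$-lift, or in one $T'$-lift, of a window of $Y_k$.

*Proof.* Let $t$ be a time at which $Y_k$ is broken. At least $r-10$ of its windows are then linked in neither sense. Fix one of them, and a $T$-lift $I\cup J$ of it, where $I$ and $J$ are cells.

Introduce symbols $x_*,y_*$, and define a map $\kappa$ on the vertices of the cover. It fixes $I\cup J$, sends the other cells adjacent to $I$ at time $t$ to $x_*$, and sends all remaining cells to $y_*$. A simplex has *type $(p,q)$* if $\kappa$ is injective on it, sends $p$ of its vertices to $I\cup\{x_*\}$, and sends $q$ to $J\cup\{y_*\}$.

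For a triangle $\sigma$ of type $(2,1)$ with image $\{x,x',y\}$, put

$$e(\sigma)=\{x,x'\},\qquad M(\sigma)=(x+x')\otimes y.$$

We regard $M(\sigma)$ as a matrix over $\mathbb F_2$, with rows indexed by $I\cup\{x_*\}$ and columns by $J\cup\{y_*\}$. Set $e$ and $M$ equal to zero on all other triangles. For a tetrahedron $\tau$:

* $e(\partial\tau)$ is the boundary of a triangle if $\tau$ has type $(3,1)$, and is zero otherwise;
* $M(\partial\tau)=(x+x')\otimes(y+y')$ if $\tau$ has type $(2,2)$ and image $\{x,x',y,y'\}$, and is zero otherwise.

Since the window is not $T$-linked, $\widetilde U_t$ has no triangle of type $(2,1)$ or $(1,2)$. Hence $e(\widetilde T)$ and $M(\widetilde T)$ are the sums of these contributions over all lifts of the first $t$ flips. The sums are finite, since every contributing simplex meets $I\cup J$.

**Types $(3,1)$ and $(1,3)$.** The chain $e(\widetilde T)$ is a cycle. Its edges inside $I$ are exactly the boundary edges along $I$. So it is a circuit through all of $I\cup\{x_*\}$.

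At least $|I|-1$ triangles are needed to bound this circuit. Indeed, some edge-connected component of any bounding set of triangles has the whole circuit as its boundary, and an edge-connected set of $b$ triangles has at most $b+2$ vertices. Arguing symmetrically for $J$, we find at least $r-2$ lifts of type $(3,1)$ or $(1,3)$. Give each of them weight $1$.

**Type $(2,2)$.** Let $q$ be the number of lifts of this type with at least three vertices in $I\cup J$, and give them weight $1$. Let $s$ be the number of the others, and give them weight $\frac12$. Each of the latter has one vertex in $I$ and one in $J$.

Delete the rows and columns indexed by $x_*$, $y_*$ and the first and last vertices of the window. What remains of $M(\widetilde T)$ is the biadjacency matrix of the path of rungs on the other $r-2$ vertices, since each such rung lies in exactly one triangle of type $(2,1)$. This matrix is a sum of $q$ matrices of rank at most one and $s$ matrices with at most one nonzero entry.

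Let $P$ be the symmetric adjacency matrix of this path, with vertices in their natural order. Then $\operatorname{rank}(P+S)\le2q$ for some symmetric matrix $S$ with at most $s$ nonzero entries above the diagonal. Select the rows $i\le r-3$ in which $S$ vanishes to the right of the diagonal, and select the corresponding columns $i+1$. This submatrix of $P+S$ is triangular with unit diagonal. Hence

$$2q\ge r-3-s.$$

The window therefore contributes total weight at least $(r-2)+(r-3)/2=(3r-7)/2$.

**Adding the contributions.** Apply the same argument to the flips after time $t$, using a $T'$-lift. Do this for $r-10$ windows, and give each flip the sum of the weights received by its lifts. The total is at least $(r-10)(3r-7)$.

Fix one lift $\tau$ of a flip. Its contributions correspond to lifted windows, each containing at least two vertices of $\tau$. These are all $T$-lifts or all $T'$-lifts, according to the time of the flip, so they are disjoint.

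There are thus at most two contributions. If there are two, each of the two lifted windows contains exactly two vertices of $\tau$. Neither pair lies in one cell, since otherwise the map $\kappa$ of the other window would identify it. Both contributions then equal $\frac12$, and all four vertices lie over $Y_k$.

If there is a single contribution, it is either $1$, with two vertices in one cell, or $\frac12$, with two vertices in one lifted window. ∎

### Proof of the lower bound in Theorem 3

Take $n=N$, and let $\partial_1,\partial_2$ be two labelled non-privileged boundary curves. Build $T$ from a zigzag on $Y_1$ by attaching one subsurface along its first rung and another along its last rung. Put $\partial_1$ in the first subsurface and $\partial_2$ in the second. Build $T'$ in the same way with $\partial_1$ and $\partial_2$ exchanged, following the example in [3].

If a $T$-rung and a $T'$-rung in different windows were disjoint, their sides containing the boundary edge $v_1v_2$ would be nested. But one of these sides contains $\partial_1$ and not $\partial_2$, while the other contains $\partial_2$ and not $\partial_1$.

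By Lemma 6.1 and (∗∗), $Y_1$ is broken. Lemma 6.2 gives $\ell\ge3n-O(\sqrt n)$. By (F2), this extends to all $n$. ∎

### Proof of the lower bound in Theorem 2

Take $n=2N$, and define two triangulations as follows. Attached pieces are triangulated arbitrarily.

* For $T$, take a single zigzag on $v_1,\dots,v_n$. Along its first and last rungs, attach one-holed surfaces of genus $1$ and $g-1$, each with two boundary vertices.
* For $T'$, start with the same zigzag. Replace the quadrilateral between $Y_1$ and $Y_2$ by a surface of genus $g-1$ with the same boundary. Then take an annulus with two vertices on each boundary curve. Glue one edge of one curve to the first rung, and one edge of the other curve to the last rung, orientably.

Both are triangulations of the one-holed surface of genus $g$. Each $T$-rung separates, with positive genus on both sides. Each $T'$-rung is nonseparating. A $T'$-rung of $Y_1$ and a $T'$-rung of $Y_2$ together separate the surface, and the component containing the boundary edges $v_1v_2$ and $v_{n-1}v_n$ is an annulus.

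**Step 1: at least one of $Y_1,Y_2$ is broken.** Suppose not. We treat the case $t_1\le t_2$; the other is symmetric.

By Lemma 6.1 and (∗∗) at time $t_2$, there are disjoint rungs $\alpha_2$ of $T$ and $\alpha_2'$ of $T'$ in different windows of $Y_2$. At time $t_1$, we get a $T'$-rung $\alpha'_1$ of $Y_1$ that is disjoint from some $T$-rung of $Y_2$. It is then disjoint from $\alpha_2$ as well, because the $T$-rungs of $Y_2$ differ by sliding endpoints within $Y_2$.

The three arcs $\alpha_1',\alpha_2,\alpha_2'$ are pairwise disjoint up to isotopy, so they can be realized disjointly at the same time, for instance by geodesics.

Let $E$ be the side of $\alpha_2$ containing the boundary edge $v_{n-1}v_n$. The arc $\alpha_1'$ lies on the other side. If $\alpha_2'$ lay in $E$, each of $\alpha'_1,\alpha'_2$ would be nonseparating in its own side, and their union would not separate the surface. So $E$ avoids both arcs, and hence lies in the annulus that they cut off. This is impossible, since $E$ has positive genus.

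**Step 2: the other zigzag costs a further $5N/2-O(1)$.** Let $Y$ be a broken one of $Y_1,Y_2$, with weights as in Lemma 6.2. Write $w_1,\dots,w_N$ for the terms of the other sequence.

Fix a lift $\tilde w_1,\dots,\tilde w_N$ of its zigzag in $T$. The lift of its zigzag in $T'$ with the same odd-indexed vertices has even-indexed vertices $\gamma_0\tilde w_{2i}$, for some $\gamma_0\in G$.

Choose a closed curve crossing a $T'$-rung of this zigzag once, and let $\phi:G\to\mathbb Z$ be algebraic intersection with that curve. The element $\gamma_0$ is represented by this rung followed by the $T$-rung with the same endpoints. The latter separates, so we can orient the curve to get $\phi(\gamma_0)=1$.

Map the lifts of the $w_i$ to the layers of Section 5 by

$$\psi(\gamma\tilde w_i)=\bigl(\max(i-2,0),\ 2\phi(\gamma)+\varepsilon_i\bigr),$$

where $\varepsilon_i=1$ for odd $i\ge3$, and $\varepsilon_i=0$ otherwise. Extend $\psi$ by sending the vertices over $Y$ into $\Lambda_0$, subject to $\psi(\gamma x)=h^{\phi(\gamma)}\psi(x)$. Then $\psi$ induces a chain map on finite sums of orbits.

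The triangle $w_1w_2w_3$ of $T$ is killed, and that of $T'$ maps to $\{(0,0),(0,2),(1,1)\}$. For $i\ge2$, the triangles $w_iw_{i+1}w_{i+2}$ of $T$ and $T'$ map to the two orbits

$$\{(i-2,s),\ (i-1,s\pm1),\ (i,s)\}.$$

No other triangle of $T$ or $T'$ contains any of $w_3,\dots,w_{N-2}$. The image of the sum of all the flips is therefore an $(N-4)$-filling. It remains one after we discard the tetrahedra contained in $\Lambda_0$. By Lemma 5.2, at least $\frac52(N-6)$ flips are neither killed nor discarded.

We use two extensions of $\psi$. The first is constant on each lift of the zigzag of $T$ on $Y$. The second is constant on each lift of the zigzag of $T'$ on $Y$. Both exist, because in each case the lifts are disjoint and freely permuted by $G$.

By Lemma 6.2, a flip of weight $1$ is killed or discarded under both extensions. A flip of weight $\frac12$ is killed under at least one. Averaging over the two extensions gives

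$$\ell\ \ge\ (r-10)(3r-7)+\tfrac52(N-6)\ =\ \tfrac{11}{2}r^2-37r+55.$$

Since $n=2r^2$, this is $\frac{11}{4}n-O(\sqrt n)$. By (F2), the bound extends to all $n$. ∎
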